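\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Entanglement almost surely makes free choice observer-dependent, whatever the guidance law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Entanglement and observer-dependent free choice}
\institute{}
\maketitle

\begin{abstract}
In Fourny's spacetimehap framework, a free choice is a counterfactual displacement of one particle that leaves the others in place. Fourny argued from a two-particle calculation that entanglement makes this notion depend on the observer. This note shows that the claim has exceptions, and proves a corrected form of it for any number of massive, charged Dirac particles in three dimensions. For every smooth entangled state, and almost every realization of an arbitrarily weak random electromagnetic field, free choice is observer-dependent under every smooth guidance law that preserves the Born distribution. For the Bohm--Dirac law and states with rapidly decaying momentum distribution, we determine the effect exactly: where Alice sees one particle displaced, Bob almost always sees its whole entanglement cluster displaced, and nothing else. We also confirm, for Dirac particles and in a topological sense, the belief of Berndl, D\"urr, Goldstein and Zangh\`{\i} that quantum equilibrium can only rarely hold in all Lorentz frames. The proofs rest on a controllability theorem for the Dirac equation that holds up to the light cone.
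\end{abstract}

\section{Introduction}

This note is about a question raised by Fourny \cite{Fourny}: when do two inertial observers agree that a choice was made freely? In his framework, a possible world is a trajectory of a De-Broglie-Bohm-like theory. An observer labels it by its \emph{hap} coordinates, the positions of all particles at one of her instants. A free choice is a passage to another world that alters the position of only one particle.

For two particles on a line, Fourny derives a constraint that the trajectories must satisfy if Alice and Bob are to agree. He identifies it, without proof, with the wave function being a product, and concludes that any entanglement produces disagreement. It is known that product states give independent motions \cite{DGMZ}. The converse is the difficult direction, and Proposition~\ref{prop:exception} shows that it is false without a further hypothesis.

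Our main result, Theorem~\ref{thm:main}, is that an arbitrarily weak random field restores the converse, for every entangled state and for all guidance laws at once. There is an analogy with the theorem that every entangled pure state violates a Bell inequality \cite{Gisin,PR,GG}. That theorem, however, compares several measurement settings tailored to the state. Here there is a single field, drawn independently of the state, and the guidance law may depend on all of it.

Two further theorems follow from the same method. Theorem~\ref{thm:cluster} identifies the particles that Bob sees displaced. Theorem~\ref{thm:rare} concerns quantum equilibrium in all frames, which was ruled out for particular experiments in \cite{BDGZ}. We rule it out on an open dense set of fields for every entangled state, and on an open dense set of states for every field.

\section{Dirac particles and entanglement}

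We set $\hbar$ and the speed of light to $1$. There are $N\ge2$ noninteracting particles, with masses $m_l>0$ and charges $q_l\neq0$. A \emph{field} is a smooth vector potential $A:\R^4\to\R^3$, bounded with all its derivatives. The same field acts on all particles. We write $U_l(t)$ for the propagator from time $0$ to time $t$ of the Hamiltonian
$$\alpha\cdot(-i\nabla-q_lA)+m_l\beta,\qquad
\alpha^a=\begin{pmatrix}\sigma^a&0\\0&-\sigma^a\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
We also use $S^a=\diag(\sigma^a,\sigma^a)$, $\gamma_5=\diag(1,-1)$, and the standard basis $e_1,\dots,e_4$ of $\C^4$. A subscript $l$ on one of these matrices means that it acts on particle $l$.

A \emph{state} is a normalized function $\psi_0:\R^{3N}\to(\C^4)^{\otimes N}$ that lies in every Sobolev space. It evolves as $\psi(t)=U_1(t)\otimes\dots\otimes U_N(t)\,\psi_0$. The density $\rho=\psi^\dagger\psi$ and the currents $J_l=\psi^\dagger\alpha_l\psi$ obey $\partial_t\rho+\sum_l\dv_lJ_l=0$.

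\begin{definition}
Let $D=D_1\times\dots\times D_N$ with $D_l\subset\R^3$. Two particles $j\ne k$ are \emph{linked on $D$} if the restriction of $\psi_0$ to $D$ has no factorization $\psi_I\otimes\psi_{I^c}$ with $j\in I$ and $k\notin I$. They are \emph{linked} if this holds for $D=\R^{3N}$. The \emph{cluster} of $k$ consists of $k$ and the particles linked to it.
\end{definition}

A state is the tensor product of one factor per cluster. It is thus entangled exactly when some pair is linked.

Let $\Omega_{jk}$ be the set of all $(t,c)$, with $t>0$ and $c_1,\dots,c_N\in\R^3$ distinct, such that $j$ and $k$ are linked on the product of the open balls $B(c_l,t)$. These balls are the bases of the past light cones. The failure of a factorization is witnessed by a nonzero $2\times2$ minor, which involves finitely many points. Hence $\Omega_{jk}$ is open. Moreover, if $j$ and $k$ are linked, then for any distinct $c_1,\dots,c_N$ it contains $(t,c)$ for all large $t$.

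For analytic states and for positive-energy states, every $t>0$ will do. In the first case the minors are analytic. In the second case, restriction to a ball is injective on the one-particle space \cite[Sect.~1.8]{Thaller}, so it preserves Schmidt ranks.

A \emph{probe} in $D_l$ is a functional $\phi\mapsto\sum_nb_n\phi(y_n)$, with finitely many points $y_n\in D_l$ and row vectors $b_n$. The next lemma is due in substance to Popescu and Rohrlich \cite{PR}, whose proof was completed in \cite{GG}. We prove it in the form that we need.

\begin{lemma}\label{lem:probe}
If $j$ and $k$ are linked on $D$, there are probes $\ell_j^1,\ell_j^2$ in $D_j$, probes $\ell_k^1,\ell_k^2$ in $D_k$, and one probe $\ell_l$ in each other $D_l$, such that
$$\Big(\ell_j^a\otimes\ell_k^b\otimes\bigotimes_{l\ne j,k}\ell_l\Big)\psi_0=\delta_{ab}\qquad(a,b=1,2).$$
\end{lemma}

\begin{proof}
By the remark on minors, we may take each $D_l$ finite. Applying one probe per particle then defines a nonzero multilinear polynomial $F(p,p',z)$. Here $p$ is the probe of $j$, $p'$ is that of $k$, and $z$ collects the others. It suffices to find $z$ for which the bilinear form $F(\cdot,\cdot,z)$ has rank at least two.

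Suppose there is none, and choose $p_0,p_0'$ with $F(p_0,p_0',\cdot)\not\equiv0$. Then
$$F(p,p',z)\,F(p_0,p_0',z)=F(p,p_0',z)\,F(p_0,p',z).$$
By unique factorization, each irreducible factor of $F$ is free of $p$ or free of $p'$. Since $F$ is homogeneous of degree one in the variables of each particle, those variables occur in exactly one irreducible factor. Grouping the factors separates $j$ from $k$, a contradiction. \qed
\end{proof}

\section{Assumptions on the guidance law and on the field}

Many laws of motion are compatible with the Born distribution \cite{DG}. Like \cite{Fourny}, we do not commit to one.

\begin{definition}
Given $\psi_0$ and $A$, a \emph{guidance law} is a smooth vector field $v=(v_1,\dots,v_N)$ on the set $\{(t,c):\rho>0\}$, with $|v_l|\le1$ and
\begin{equation}\label{eq:cont}
\partial_t\rho+\sum_l\dv_l(\rho v_l)=0 .
\end{equation}
Its integral curves $Q(t)$ are the \emph{worlds}.
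\end{definition}

The law may depend on $\psi_0$ and $A$ in any way, and the Born distribution is required in one frame only. The standard example is the \emph{Bohm--Dirac law} $v_l=J_l/\rho$ \cite{DGMZ}.

We now describe the random field. Fix $\varepsilon,\kappa>0$, as small as desired. Let $A_1,A_2,\dots$ enumerate the waves $\cos(\omega\cdot(t,x))\,n$ and $\sin(\omega\cdot(t,x))\,n$, where $n$ is a coordinate vector of $\R^3$ and $\omega\in\mathbb{Q}^4$ has Euclidean norm less than $\kappa$. ``For almost every field'' means ``with probability one'' for
\begin{equation}\label{eq:random}
A=\varepsilon\sum_{i\ge1}2^{-i}\xi_iA_i ,
\end{equation}
where the $\xi_i$ are independent and uniform on $[-1,1]$. This field has amplitude at most $\varepsilon$ and frequencies below $\kappa$.

Fix $\psi_0$ and a time $t$. A \emph{local quantity} is a polynomial in the real and imaginary parts of $\psi(t,\cdot)$ and finitely many of its spatial derivatives, taken at finitely many configurations. We regard it as a function of $A$, and give the fields the topology of uniform convergence of all derivatives on compact sets.

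The Dyson series converges in every Sobolev space, and the Dirac equation propagates at speed at most $1$. Therefore local quantities are continuous, and they are real-analytic on every finite-dimensional affine space of fields.

\begin{lemma}\label{lem:ae}
A local quantity that is nonzero for one field is nonzero for almost every field.
\end{lemma}

\begin{proof}
The span of the $A_i$ is dense. Indeed, a compactly supported distribution that annihilates it has an entire Fourier transform vanishing on a ball, and so is zero. Hence the quantity $f$ satisfies $f(A^*)\neq0$ for some finite linear combination $A^*$ of the $A_i$.

Choose $n$ so large that $A^*$ lies in the span of $A_1,\dots,A_n$, and that $f(A^*+R)\ne0$ for every possible tail $R=\varepsilon\sum_{i>n}2^{-i}\xi_iA_i$. For each tail, $f$ is an analytic function of $(\xi_1,\dots,\xi_n)\in\R^n$ that is not identically zero. Its zero set is therefore null, and Fubini's theorem concludes. \qed
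\end{proof}

Lemma~\ref{lem:ae} lets us use strong pulses in proofs about weak fields. Let $a(x)$ be smooth and bounded with its derivatives, and let $b\in C_c^\infty(0,1)$ have integral $1$. Add to a field the pulse $\eta^{-1}b((t-t')/\eta)\,a(x)$, where $t'$ is the time variable. Term by term in the Dyson series, as $\eta\to0$, the effect on $\psi(t)$ tends in every Sobolev norm to multiplication by $\prod_l\exp(iq_l\,a(x_l)\cdot\alpha_l)$. We call this a \emph{kick}.

The $i\alpha^a$ and their commutators span $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. So every element of the block-diagonal group $\mathcal G=SU(2)\times SU(2)$ is a finite product of matrices $\exp(ia\cdot\alpha)$.

\section{Hap coordinates of a moving observer}

An instant of an observer with velocity $w$, $|w|<1$, is a hyperplane
$$\Sigma=\{(t,x):t=s+w\cdot x\}.$$
Each world line crosses it at most once. The observer's hap coordinates of a world are the $N$ crossing points, written in his frame. The boost acts on each point separately, so we may record the points by their $x$-coordinates instead.

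\begin{definition}
A passage from one world to another \emph{displaces} particle $l$ on $\Sigma$ if its two crossing points differ. It is a \emph{free choice of $k$ on $\Sigma$} if it displaces $k$ and no other particle.

The free choice of $k$ is \emph{observer-dependent at $(t,c)$} if the world through $(t,c)$ admits arbitrarily small free choices of $k$ on Alice's hyperplane $\{t\}\times\R^3$, each of which displaces another particle on almost every sufficiently close hyperplane.
\end{definition}

\begin{lemma}\label{lem:kin}
If $\partial v_l/\partial c_k\ne0$ at $(t,c)$ for some $l\ne k$, then the free choice of $k$ is observer-dependent at $(t,c)$. If each $v_l$ is a function of $(t,c_l)$ alone, then all observers agree on all free choices.
\end{lemma}

\begin{proof}
In the first case, there are $c'$ arbitrarily close to $c$, differing from it only in particle $k$, with $v_l(t,c')\ne v_l(t,c)$. The two world lines of $l$ pass through $(t,c_l)$ with different velocities, so they have no other common event nearby. Thus $l$ is displaced on every sufficiently close hyperplane that misses $(t,c_l)$.

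In the second case, two world lines of the same particle that share an event coincide. Whether a particle is displaced is then independent of $\Sigma$. \qed
\end{proof}

\section{What a field can do inside the light cone}

The value of a one-particle solution at $(t,x)$ is a linear function of the initial data on the closed ball of radius $t$ around $x$. We show that, up to approximation, this is the only restriction. The construction makes the Dirac equation imitate a quantum walk. It borrows pulse averaging from \cite{VKL}, and the idea that position-dependent coins can implement general operations from \cite{KW}.

Let $\mathcal D$ be the normed space of bounded linear maps $H^2(\R^3,\C^4)\to\C^4$. It contains the evaluations $\delta_y$, which depend continuously on $y$.

\begin{theorem}[Controllability]\label{thm:control}
Let $t>0$. Let $x_1,\dots,x_r$ be distinct points, to each of which is assigned a positive mass, a nonzero charge, and the corresponding propagator $U_i$. Let
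$$L_i=\sum_nM_{in}\,\delta_{y_{in}}\qquad(i=1,\dots,r)$$
be finite sums, with arbitrary complex $4\times4$ matrices $M_{in}$ and with $|y_{in}-x_i|<t$. Then there are fields, compactly supported in $(0,t)\times\R^3$, for which all the $\delta_{x_i}U_i(t)$ are simultaneously as close to the $L_i$ in $\mathcal D$ as desired.
\end{theorem}

\begin{proof}
For $L,L'\in\mathcal D^r$, write $L\to_\tau L'$ if the following holds. For each $\eta>0$ there are a duration $\tau'<\tau+\eta$ and a field, compactly supported in $(0,\tau')\times\R^3$, with $\|L_iU_i(\tau')-L_i'\|<\eta$ for all $i$.

This relation is closed under limits in $L'$ and in $\tau$. It also composes, with the times adding up. To see this, choose the field for the second step first. Its propagators are bounded on $H^2$, so a sufficiently accurate first step gives the result. (The second step is the earlier one in physical time.)

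An \emph{atom} is a functional $M\delta_y$ with a label in $\{1,\dots,r\}$. An \emph{array} is a finite set of atoms at distinct points. Summing the atoms of each label turns an array into an element of $\mathcal D^r$.

\medskip\noindent
\emph{Step 1: elementary moves.} For a spatially constant field, the propagator is a unitary Fourier multiplier. Locally uniform convergence of the symbols implies convergence of $M\delta_yU$ in $\mathcal D$, by dominated convergence, since $(1+|p|^2)^{-2}$ is integrable.

Let $F\subset\mathcal G$ be finite. By alternating kicks with free motion and using the Lie--Trotter formula, we can approximate in time exactly $\tau$ the symbol $e^{-i\tau H_F(p)}$, where
$$H_F(p)=\frac1{|F|}\sum_{g\in F}g^{-1}(\alpha\cdot p+m\beta)\,g.$$
We use three choices of $F$, in which $n$ is any unit vector:
$$\begin{array}{ll}
F=\{1,\ i\,n\cdot\alpha\}:&\quad H_F=(n\cdot p)(n\cdot\alpha),\\[2pt]
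F=F_0=\{1,\ iS^1,\ iS^2,\ iS^3\}:&\quad H_F=m\beta,\\[2pt]
F=F_0\cup\gamma_5F_0:&\quad H_F=0.
\end{array}$$
Put $P_n^\pm=(1\pm n\cdot\alpha)/2$. In time exactly $\tau$, and with any accuracy, we can thus leave an atom $M\delta_y$ unchanged, or replace $M$ by $Me^{-im\tau\beta}$, or \emph{split} the atom into
$$MP_n^+\delta_{y-\sigma n}+MP_n^-\delta_{y+\sigma n}\qquad(0<\sigma\le\tau).$$
Before and after, we can multiply on the right by any element of $\mathcal G$.

The functional $\delta_yU(\tau)$ depends only on the field within distance $\tau$ of $y$. If the atoms of an array are more than $2\tau$ apart, we can patch spatially constant fields together, and so apply a different move to each atom. Atoms that are not mentioned below are left unchanged.

\medskip\noindent
\emph{Step 2: arbitrary matrices.} Let $\mathcal Z$ be the set of matrices $Z$ such that, in any array, any atom $M\delta_y$ can be replaced by $MZ\delta_y$ under $\to_0$. This set is closed under products and contains $\mathcal G$. We claim that it contains all matrices.

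Put $P^\pm=(1\pm\alpha^3)/2$. Split an atom along the third axis, treat the two parts separately, and let the duration of the split tend to $0$. This shows that
\begin{equation}\label{eq:mix}
Z,Z'\in\mathcal Z\quad\Longrightarrow\quad P^+Z+P^-Z'\in\mathcal Z.
\end{equation}
Let $h=i\alpha^1$. Then $h$ and $(1-h)/\sqrt2$ lie in $\mathcal G$, and $h^2=-1$ and $hP^\pm=P^\mp h$. By \eqref{eq:mix},
$$\sqrt2\,P^\pm=\frac{1-h}{\sqrt2}\,(P^\pm+P^\mp h)\in\mathcal Z.$$
Hence $P^\pm(1-h)\in\mathcal Z$. For $Z,Z'\in\mathcal Z$, we get
$$P^\pm(Z+Z')=P^\pm(1-h)\,(P^\pm Z+P^\mp hZ')\in\mathcal Z,$$
and then $Z+Z'\in\mathcal Z$ by \eqref{eq:mix}.

So $\mathcal Z$ is a ring. It contains $e^{i\theta\alpha^3}+e^{-i\theta\alpha^3}=2\cos\theta$, and therefore all real scalars. It also contains $(P^+-P^-)\,i\alpha^3=i$. It thus contains the complex span of $\mathcal G$, which is the set of all block-diagonal matrices.

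Finally, put $\Pi^\pm=(1\pm\gamma_5)/2$. For every small $\tau>0$,
$$\Pi^\pm\beta=\Pi^\pm\,e^{-im\tau\beta}\,\frac{i\,\Pi^\mp}{\sin m\tau}.$$
The right-hand side can be applied in time $\tau$. Letting $\tau\to0$ gives $\Pi^\pm\beta\in\mathcal Z$. Hence $\beta\in\mathcal Z$, and the claim follows.

\medskip\noindent
\emph{Step 3: copying and moving.} Call an atom \emph{polarized} if $M=MP^+$. A polarized atom can be copied: split it along the first axis and multiply both parts by $2P^+$. Both parts then carry the matrix $M$, because $P^+\alpha^1P^+=0$.

A polarized atom can also be moved. Given $n$, choose $g\in\mathcal G$ with $P^+g=gP^+_n$. Multiply by $g$, split along $n$, and multiply by $g^{-1}$. One part vanishes and the other is $M\delta_{y-\sigma n}$. So in time $\tau$ the atom can be shifted by any vector of length at most $\tau$.

\medskip\noindent
\emph{Step 4: assembly.} Start from the array $(\delta_{x_i})_i$. Split each atom along the third axis, and multiply the second part by $h$. This gives two polarized atoms, with matrices $P^+$ and $hP^+$. Copy them until there is one such pair with label $i$ for each target point $y_{in}$. All this takes an arbitrarily short time.

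Next, move both atoms of each pair to endpoints arbitrarily close to $y_{in}$. We let all atoms move uniformly along segments during a common time. Since $|y_{in}-x_i|<t$, the total time can be kept below a fixed $t_0<t$. Two atoms can meet only if their final separation is a nonpositive multiple of their initial separation, which a generic choice of endpoints avoids. The mutual distances are then bounded below, so the motion can be carried out in small steps by Step~3.

Multiply the two atoms of the pair by $M_{in}$ and $h^{-1}M_{in}$ respectively. Their matrices now add up to $(P^++P^-)M_{in}=M_{in}$. Letting the endpoints tend to the $y_{in}$ gives $(\delta_{x_i})_i\to_{t_0}(L_i)_i$. To make the duration exactly $t$, precede the sequence by moves that leave all atoms unchanged. \qed
\end{proof}

Below, we write the spinor factors of $j$ and $k$ first, and put $\chi=e_1^{\otimes(N-2)}$.

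\begin{corollary}\label{cor:values}
Let $(t,c)\in\Omega_{jk}$. Let $y_1,\dots,y_r$ be distinct points sufficiently close to $c_k$, and let $c^i$ be $c$ with $c_k$ replaced by $y_i$. For any $u_1,u_2,u'_{i1},u'_{i2}\in\C^4$, some field makes all the values $\psi(t,c^i)$ simultaneously as close as desired to
$$(u_1\otimes u'_{i1}+u_2\otimes u'_{i2})\otimes\chi.$$
\end{corollary}

\begin{proof}
Take the probes of Lemma~\ref{lem:probe} in the balls $B(c_l,t)$. If the $y_i$ are close to $c_k$, they differ from the other $c_l$, and the probes of $k$ lie in every $B(y_i,t)$. Apply Theorem~\ref{thm:control} with the target $u_1\ell_j^1+u_2\ell_j^2$ at $c_j$, the target $u'_{i1}\ell_k^1+u'_{i2}\ell_k^2$ at $y_i$, and the target $e_1\ell_l$ at each other $c_l$. Since $\psi_0\in H^2\otimes\dots\otimes H^2$, the value of a tensor product of elements of $\mathcal D$ on $\psi_0$ is continuous in the factors. \qed
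\end{proof}

In particular, $\psi(t,c)$ can be brought arbitrarily close to the singlet spinor
$$\Xi=(e_1\otimes e_2-e_2\otimes e_1)\otimes\chi.$$

\section{Do Alice and Bob compute the same trajectories?}

Fourny asks whether the set of worlds may itself depend on the observer. As a first application, we answer this when each observer uses the Bohm--Dirac law of his or her own frame. For product states they obtain the same worlds \cite{DGMZ}.

\begin{proposition}
For every entangled state, every velocity $w\ne0$ of Bob, and almost every field, Alice and Bob obtain different sets of worlds.
\end{proposition}

\begin{proof}
Choose linked $j,k$ and $(t,c)\in\Omega_{jk}$ with $w\cdot c_l=0$ for all $l$. The $N$ events $(t,c_l)$ are simultaneous for both observers. Put $\Psi=\psi(t,c)$ and $R=\prod_{l\ne j}(1-w\cdot\alpha_l)$. In Alice's coordinates, her law and Bob's law \cite{DGMZ} give particle $j$ the velocities
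$$\frac{\Psi^\dagger\alpha_j\Psi}{\Psi^\dagger\Psi}\qquad\text{and}\qquad\frac{\Psi^\dagger\alpha_jR\,\Psi}{\Psi^\dagger R\,\Psi}.$$
For $\Psi=\Xi$, these equal $0$ and $w$. With denominators cleared, their difference is a local quantity, so Corollary~\ref{cor:values} and Lemma~\ref{lem:ae} apply. \qed
\end{proof}

From now on, all observers describe the same set of worlds.

\section{Entanglement almost surely makes free choice observer-dependent}

\subsection{Entanglement alone is not enough}

In nonrelativistic Bohmian mechanics, a real stationary state leaves all particles at rest, even if it is entangled. Exceptions also exist for freely moving Dirac particles, with arbitrary spin entanglement.

\begin{proposition}\label{prop:exception}
Let $A=0$. For every $N\ge2$, there are positive-energy states in which all particles are linked, and for which all observers agree on all free choices under the Bohm--Dirac law.
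\end{proposition}

\begin{proof}
In this proof only, we use the representation in which $\beta$ is diagonal. Let $f\in C_c^\infty(\R^3)$ be radial and nonzero, and let $E_l=(|p|^2+m_l^2)^{1/2}$. The two columns of
$$K_l(t,x)=\int f(p)\begin{pmatrix}E_l+m_l\\ \sigma\cdot p\end{pmatrix}e^{ip\cdot x-iE_lt}\,d^3p=\begin{pmatrix}a_l\\ b_l\,\sigma\cdot x\end{pmatrix}$$
are positive-energy solutions. Here $a_l$ and $b_l$ are scalar functions of $(t,|x|)$. Hence $K_l^\dagger K_l$ is the scalar $\mu_l=|a_l|^2+|b_l|^2|x|^2$.

Take $\psi=K_1(t,x_1)\otimes\dots\otimes K_N(t,x_N)\,\zeta$ with $\zeta\in(\C^2)^{\otimes N}$. It has the same clusters as $\zeta$, which we may take to be a GHZ state. We have $\rho=|\zeta|^2\prod_l\mu_l$ and
$$v_l=\frac{\zeta^\dagger(K_l^\dagger\alpha K_l)_l\,\zeta}{|\zeta|^2\mu_l}.$$
This depends only on $(t,x_l)$, so Lemma~\ref{lem:kin} applies. \qed
\end{proof}

\subsection{Every guidance law}

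\begin{theorem}[Main theorem]\label{thm:main}
Let $\psi_0$ be any state in which $j$ and $k$ are linked. For almost every field, the following holds for every guidance law: at each point of an open dense subset of $\Omega_{jk}$, the free choice of $j$ or that of $k$ is observer-dependent.

Consequently, for any state and almost every field, a guidance law under which all observers agree on all free choices exists if and only if the state is a product.
\end{theorem}

The idea is that agreement would force one velocity field of particle $j$, which has three components, to transport four different densities.

\begin{proof}
Fix $(t,c)\in\Omega_{jk}$ and four points $y_1,\dots,y_4$ as in Corollary~\ref{cor:values}. Write a configuration as $(x,z)$, where $x$ is the position of $j$. Thus $c^i=(c_j,z_i)$. All functions are taken at time $t$.

\medskip\noindent
\emph{Step 1: a linear system.} Suppose that, on a product of balls that contains the four $c^i$ and on which $\rho>0$, some guidance law satisfies
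\begin{equation}\label{eq:decouple}
\frac{\partial v_j}{\partial c_k}=0\qquad\text{and}\qquad\frac{\partial v_l}{\partial c_j}=0\quad\text{for all }l\ne j.
\end{equation}
Then $v_j(x,z_i)=V(x)$ does not depend on $i$, and the other velocities form a vector field $W(z)$. Put $W_i=W(z_i)$ and $d_i=\dv W(z_i)$. Equation \eqref{eq:cont} gives, for $i=1,\dots,4$,
\begin{equation}\label{eq:system}
\dv_x\big(\rho(x,z_i)V(x)\big)+W_i\cdot\nabla_z\rho(x,z_i)+d_i\,\rho(x,z_i)=\sum_l(\dv_lJ_l)(x,z_i).
\end{equation}
Expand these identities to order $\nu$ at $x=c_j$. We obtain a real linear system $\mathsf M\mathsf u=\mathsf b$. Its unknowns are the $W_i$, the $d_i$, and the Taylor coefficients of $V$ up to order $\nu+1$. There are
$$4\binom{\nu+3}{3}\ \text{equations}\qquad\text{and}\qquad3\binom{\nu+4}{3}+4(3N-2)\ \text{unknowns}.$$
Fix $\nu$ so large that the equations outnumber the unknowns. The entries of $\mathsf M$ and $\mathsf b$ are local quantities, defined for every field and independent of the guidance law. We show that the system is almost surely unsolvable.

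\medskip\noindent
\emph{Step 2: a determinant.} Let $\Gamma$ range over $\alpha^1,\alpha^2,S^1,S^2$, acting on particle $j$, and put
$$\Delta=\det\big(\psi(c^i)^\dagger\,\Gamma\,\psi(c^i)\big)_{i,\Gamma}.$$
These four matrices span the same space as $\diag(\sigma^a,0)$ and $\diag(0,\sigma^a)$ with $a=1,2$. Let
$$T=\begin{pmatrix}1&1\\1&i\end{pmatrix}.$$
The diagonals of $T^\dagger\sigma^1T$ and $T^\dagger\sigma^2T$ are $(2,0)$ and $(0,2)$. So these two matrices, together with $\sigma^1$ and $\sigma^2$, form a basis of the Hermitian $2\times2$ matrices.

Choose $\zeta_1,\dots,\zeta_4\in\C^2$ such that the $\zeta_i\zeta_i^\dagger$ also form a basis. Then $\Delta\ne0$ for the values
$$\psi(c^i)=\begin{pmatrix}\zeta_i\\T\zeta_i\end{pmatrix}\otimes e_1\otimes\chi.$$
These have the form allowed by Corollary~\ref{cor:values}, with $u_1,u_2$ the columns of $\binom1T$. By Lemma~\ref{lem:ae}, $\Delta\ne0$ almost surely.

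Let $r$ be the largest rank of $\mathsf M$ over all fields. By Lemma~\ref{lem:ae} again, the rank is almost surely $r$. Fix a field for which the rank is $r$ and $\Delta\neq0$.

\medskip\noindent
\emph{Step 3: changing the right-hand side only.} Let $f(x)$ be smooth and real. Using kicks at time $t$ supported close to $c_j$, we can multiply $\psi$, near each $c^i$, by $\exp(i\theta f(x)\Gamma)$. For $\Gamma=\alpha^a$ this is a single kick. For $\Gamma=S^a$ we use $S^a=g^{-1}\alpha^ag$, where $g=\diag(1,i\sigma^3)\in\mathcal G$ and $a=1,2$.

Near the $c^i$, this operation changes neither $\rho$ nor the currents $J_l$ with $l\ne j$. In particular, $\mathsf M$ is unchanged. The derivative at $\theta=0$ of the right-hand side of \eqref{eq:system} is $\sum_a\partial_a(f\,\psi^\dagger\,i[\alpha^a_j,\Gamma]\,\psi)$. Summing over $\Gamma$, with one function $f_\Gamma$ for each, gives the four functions
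\begin{equation}\label{eq:variation}
x\longmapsto\sum_\Gamma\sum_{a=1}^3\frac{\partial}{\partial x^a}\Big(f_\Gamma(x)\,\big(\psi^\dagger\,i[\alpha_j^a,\Gamma]\,\psi\big)(x,z_i)\Big).
\end{equation}

As $\Gamma$ runs through $\alpha^1,\alpha^2,S^1,S^2$, the matrix $i[\alpha^3,\Gamma]$ runs through $-2S^2$, $2S^1$, $-2\alpha^2$, $2\alpha^1$. Since $\Delta\ne0$, the $4\times4$ matrix that multiplies $(\partial_3f_\Gamma)_\Gamma$ in \eqref{eq:variation} is invertible near $c_j$. We can therefore solve for the Taylor coefficients of the $f_\Gamma$, recursively in the power of the third coordinate, and give the functions \eqref{eq:variation} any four Taylor polynomials of order $\nu$.

The derivatives of $\mathsf b$ under our operations thus span the whole target space of $\mathsf M$. The range of $\mathsf M$ is a fixed proper subspace. So for some $\Gamma$, $f$ and $\theta$, the vector $\mathsf b$ lies outside this range, and the augmented matrix $(\mathsf M\,|\,\mathsf b)$ has a nonzero minor of size $r+1$.

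Kicks are limits of pulses, so this minor is nonzero for some field. By Lemma~\ref{lem:ae}, it is nonzero for almost every field. Since $\mathsf M$ never has rank above $r$, the system is almost surely unsolvable.

\medskip\noindent
\emph{Step 4: conclusion.} Almost surely, the system is unsolvable and $\Delta\ne0$ for all admissible rational choices of $t,c,y_1,\dots,y_4$ at once. This event does not involve the guidance law.

On this event, $\rho>0$ on an open dense subset of $\Omega_{jk}$, because $\Delta\ne0$ implies $\rho(c^i)>0$. Moreover, no guidance law satisfies \eqref{eq:decouple} on a nonempty open part of this subset, since such a part contains a product of balls with rational data as in Step~1. By continuity, \eqref{eq:decouple} fails on an open dense subset of $\Omega_{jk}$, and Lemma~\ref{lem:kin} gives the first assertion.

For the second assertion, an entangled state has a nonempty $\Omega_{jk}$. For a product state, the Bohm--Dirac velocity $v_l$ depends only on $(t,c_l)$. \qed
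\end{proof}

\subsection{Which particles does Bob see displaced?}

For the Bohm--Dirac law we can say much more, and Alice need not be at rest. We measure hyperplanes by Lebesgue measure in $(s,w)$, and worlds by the Born distribution. The hypothesis below covers Gaussian states and states of bounded momentum, including those of Proposition~\ref{prop:exception}.

\begin{theorem}\label{thm:cluster}
Suppose that $\|\psi_0\|_a:=\|e^{a|p|}\hat\psi_0\|_{L^2}$ is finite for all $a>0$, and use the Bohm--Dirac law. For almost every field, almost every world, and almost every pair of hyperplanes $(\Sigma,\Sigma')$, the crossing points on $\Sigma$ are coordinates for the nearby worlds. For each $k$, almost every sufficiently small free choice of $k$ on $\Sigma$ displaces on $\Sigma'$ exactly the particles in the cluster of $k$.
\end{theorem}

\begin{proof}
We first show that $\psi$ is entire for every field \eqref{eq:random}. Consider the Dyson series at complex times $|t|\le t_*$. Each interaction is a superposition of momentum shifts of length at most $\kappa$, whose total weight is bounded by a constant $C=C(t_*)$. The free Hamiltonian at momentum $p\in\R^{3N}$ has norm at most $\sqrt N|p|+\sum_lm_l$. With $a'=a+\sqrt N\,t_*$, the norm $\|\cdot\|_a$ of the $n$-th term is therefore at most
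$$\frac{(C\,t_*\,e^{a'\kappa})^n}{n!}\;e^{t_*\sum_lm_l}\;\|\psi_0\|_{a'}.$$
The series converges for all $a$ and $t_*$, so $\psi$ is entire in $(t,c)$. Hence $v$ is real-analytic where $\rho>0$.

Let $j$ and $k$ be linked. Since $\psi_0$ is analytic, $\Omega_{jk}$ contains points with $t=1$. By Corollary~\ref{cor:values}, some field makes $\psi(1,c^i)$ close to $e_i\otimes e_1\otimes\chi$ for $i=1,2$. The two velocities of $j$ are then close to $(0,0,1)$ and $(0,0,-1)$. By Lemma~\ref{lem:ae}, almost surely
\begin{equation}\label{eq:two}
\rho(1,c^1)\,J_j(1,c^2)\ne\rho(1,c^2)\,J_j(1,c^1).
\end{equation}

Suppose that the analytic function $\rho^2\,\partial v_j/\partial c_k$ vanished identically at $t=1$. Then equality would hold in \eqref{eq:two} on a nonempty open set of pairs of configurations differing only in particle $k$. By analyticity, it would hold for all such pairs. We conclude that, almost surely, $\partial v_j/\partial c_k(1,c)\neq0$ for almost every $c$ and all linked $j,k$.

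For a normalized, conserved $C^1$ current with bounded velocity, almost every trajectory exists for all times and the distribution $\rho$ is preserved \cite[Corollary~1]{TT}. Label the worlds by $Q(1)$. Fix a world that exists for all times and whose label $c$ has the property just obtained.

Let $\Phi_\Sigma$ map the label of a nearby world to its crossing points on $\Sigma$. Since $1-w\cdot v_l>0$, the implicit function theorem shows that this map is jointly analytic in the label and in $(s,w)$. Its Jacobian matrix $D_\Sigma$ at $c$ is thus analytic on the connected set $\R\times\{|w|<1\}$. It is the identity at $(s,w)=(1,0)$, so it is invertible for almost every $\Sigma$.

Consider the $3\times3$ blocks of $D_{\Sigma'}\operatorname{adj}(D_\Sigma)$, which are analytic in $(\Sigma,\Sigma')$. For $\Sigma=\{t=1\}$ and $\Sigma'=\{t=1+\tau\}$, this matrix equals
$$1+\tau\,\frac{\partial v}{\partial c}(1,c)+O(\tau^2).$$
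So if $j$ is in the cluster of $k$, the block $(j,k)$ is not identically zero, and hence is nonzero for almost every pair of hyperplanes. For such a pair, the $j$-th component of $\Phi_{\Sigma'}\circ\Phi_\Sigma^{-1}$ is a nonconstant analytic function of the $k$-th argument on a small ball. It differs from its value at the centre almost everywhere, so $j$ is displaced.

If $j$ is outside the cluster of $k$, then $\psi(t)$ factorizes at all times across a partition that separates them. The two groups move independently. Hence $\Phi_{\Sigma'}\circ\Phi_\Sigma^{-1}$ acts on each group separately, and $j$ is not displaced. \qed
\end{proof}

For identical fermions, the partition into clusters is invariant under permutations. It cannot consist of singletons, because a product is never antisymmetric. There is thus a single cluster: where Alice sees one electron displaced, Bob almost always sees all $N$ displaced.

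\section{Quantum equilibrium in all frames is rare}

Fourny also asks whether Lorentz invariance can be combined with quantum equilibrium. In $x$-coordinates, the Born density on a hyperplane $\Sigma$ is \cite{DGMZ}
$$\rho_\Sigma=\psi^\dagger\prod_l(1-w\cdot\alpha_l)\,\psi.$$
Here $\psi=U_1(t_1)\otimes\dots\otimes U_N(t_N)\psi_0$ is evaluated at the times $t_l=s+w\cdot x_l$.

\begin{definition}
The pair $(\psi_0,A)$ \emph{admits equilibrium in all frames} if there is a probability measure on $N$-tuples of $1$-Lipschitz paths $\R\to\R^3$ whose crossing density is $\rho_\Sigma$ on every spacelike hyperplane $\Sigma$.
\end{definition}

No guidance law is assumed, so stochastic theories are included. Berndl, D\"urr, Goldstein and Zangh\`{\i} \cite[Sect.~2]{BDGZ} observed that product states admit equilibrium in all frames, and showed that Hardy's experiment \cite{Hardy} does not. They stated their belief that the situations which admit it are rare.

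\begin{theorem}\label{thm:rare}
\begin{enumerate}
\item[(a)] For every entangled state, the fields that admit equilibrium in all frames form a nowhere dense set.
\item[(b)] For every field, including $A=0$, the states that admit equilibrium in all frames form a nowhere dense set in the topology of the Sobolev norms. The same holds within the positive-energy states.
\end{enumerate}
\end{theorem}

The proof uses an inequality on the value of the wave function at a single configuration. Fix distinct unit vectors $n_1,\dots,n_{2N+1}$ orthogonal to the third axis. Fix $K>1$ such that their mutual distances exceed $2\sqrt{2/K}$.

\begin{lemma}\label{lem:ineq}
Suppose that $(\psi_0,A)$ admits equilibrium in all frames, and that $c_1,\dots,c_N$ lie on the third axis. Then, for every $t$, the spinor $\Psi=\psi(t,c)$ satisfies
\begin{equation}\label{eq:ineq}
\Psi^\dagger\Psi\le(K+1)^{3N}\sum_{i=1}^{2N+1}\Psi^\dagger\prod_l(1-n_i\cdot\alpha_l)\,\Psi.
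\end{equation}
\end{lemma}

\begin{proof}
Let $0<\lambda<1$, and let $\Sigma_i$ be the hyperplane with $s=t$ and $w=\lambda n_i$. Consider a path $X$ with $|X(t)-c_l|<r$. Then $|n_i\cdot X(t)|<r$ for all $i$.

Suppose that $X$ crosses $\Sigma_i$ later than $t+Kr$. Then $n_i\cdot X(t+Kr)>Kr$. Its mean velocity $\bar v$ over $[t,t+Kr]$ therefore satisfies $n_i\cdot\bar v>1-1/K$, and so $|n_i-\bar v|^2<2/K$. By the choice of $K$, this happens for at most one $i$. In the same way, $X$ crosses at most one $\Sigma_i$ earlier than $t-Kr$.

Now suppose that each of the $N$ paths is within $r$ of its $c_l$ at time $t$. Together they exclude at most $2N$ indices. On a remaining $\Sigma_i$, every path crosses within $(K+1)r$ of its $c_l$. Hence
$$\int_{\prod_lB(c_l,r)}\rho(t,\cdot)\;\le\;\sum_i\int_{\prod_lB(c_l,(K+1)r)}\rho_{\Sigma_i}.$$
The densities are continuous. Divide by the volume of the left-hand domain, let $r\to0$, and then let $\lambda\to1$. \qed
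\end{proof}

\begin{proof}[of Theorem~\ref{thm:rare}]
On the span of $e_1$ and $e_2$, the matrices $\alpha^a$ act as $\sigma^a$. For any unit vector $n$, therefore,
$$(1-n\cdot\alpha_j)(1-n\cdot\alpha_k)\,\Xi=\det(1-n\cdot\sigma)\,\Xi=0.$$
So \eqref{eq:ineq} fails on a neighbourhood of each nonzero multiple of $\Xi$. Failure at some $(t,c)$, with $c$ on the axis, is an open condition on the field and on the state. It remains to prove density.

(a) Given $A$ and $t_*>0$, cut $A$ off smoothly between the times $t_*$ and $t_*+1$. The state at time $t_*+1$ is still entangled, because the evolution is a tensor product of unitaries. Take it as a new initial state, and choose linked $j,k$. Its set $\Omega_{jk}$ contains a point whose configuration lies on the third axis. Corollary~\ref{cor:values} then provides a later pulse that violates \eqref{eq:ineq}. The resulting field agrees with $A$ up to time $t_*$, so it tends to $A$ as $t_*\to\infty$.

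(b) The positive-energy plane-wave spinors span $\C^4$. So, for each particle, there are four positive-energy Schwartz functions whose values at the origin are $e_1,\dots,e_4$. Choose $c$ on the axis so far away that $\psi_0(c)$ is as small as desired. By adding to $\psi_0$ a small linear combination of products of these functions, translated to the $c_l$, we can make its value at $c$ a small nonzero multiple of $\Xi$. After normalization, \eqref{eq:ineq} fails at $(0,c)$. \qed
\end{proof}

\section{Scope of the results}

The particles considered here do not interact, their number is fixed, and the external field is not required to be source-free. The null set of fields in Theorem~\ref{thm:main} depends on the state, and Proposition~\ref{prop:exception} shows that it can be nonempty.

The theorems are qualitative. They give no lower bound on the displacement that Bob sees in a weak field. In Theorem~\ref{thm:rare}, rarity is topological, in the sense used for one-particle Dirac currents in \cite{TaT}, and the violation may occur at late times or in the tails of the wave function. Finally, all statements concern unmeasured positions and counterfactual worlds. They do not imply that Alice and Bob could signal to each other or detect a preferred frame.

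\section{Declarations}

This work is purely theoretical. It uses no data, code or simulations.

\end{document}
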